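\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,lmodern,enumerate,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\renewcommand{\a}{\mathfrak{a}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\HH}{H}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Products of parameter ideals and F-rationality via two test elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

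\begin{document}

\begin{abstract}
We give a short proof of the theorem of De Stefani and Smirnov that detects F-rational singularities by the tight closure of products of parameter ideals. It consists of a colon computation with two test elements, followed by Nakayama's lemma. The proof also shows that the F-injectivity hypothesis of the theorem can be dropped.
\end{abstract}
\maketitle

\section{Introduction}

Rational surface singularities can be recognized from the way their ideals multiply. Extending Zariski's theory for regular surfaces, Lipman proved that on such a singularity a product of integrally closed ideals is again integrally closed \cite[Theorem~7.1]{Lip}. Converse statements were found by Lipman and Teissier \cite[Proposition~5.5]{LT} and by Cutkosky \cite[Theorem~1]{Cut}. De Stefani and Smirnov obtained an analogue for tight closure, which holds in every dimension.

\begin{theorem}[{\cite[Theorem~3.9]{DS}}]\label{thm DS}
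For an excellent normal local domain $R$ of characteristic $p>0$, F-rationality is equivalent to each of the following conditions.
\begin{enumerate}[(i)]
\item For all parameter ideals $\q_1\subseteq\q_2$ one has $(\q_1^{[p]})^F=(\q_1^F)^{[p]}$ and $(\q_1\q_2)^*=\q_1^*\q_2^*$.
\item The ring is F-injective, and $(\q_1\q_2)^*=\q_1^*\q_2^*$ for all parameter ideals $\q_1\subseteq\q_2$.
\item The ring is F-injective, and $(\q\q^{[q]})^*=\q^*(\q^{[q]})^*$ for all parameter ideals $\q$ and all $q=p^e$.
\end{enumerate}
\end{theorem}

The substance of the theorem is that these conditions force F-rationality. The proof in \cite{DS}, which is the only earlier one we know, first reduces to a ring that is F-rational on the punctured spectrum. This uses the openness of the F-rational locus \cite{Vel}, a localization theorem for the tight closure of ideals generated by monomials in parameters (built on \cite{AHH}), and the localization of F-injectivity \cite{DM}. The remaining case is settled by Ma's theorem on Frobenius closure of parameter ideals \cite{Ma} and the special tight closure decomposition of Huneke--Vraciu \cite{HV} and Epstein \cite{Eps}. Condition (i) requires, in addition, a result of Quy and Shimomoto \cite{QS}.

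Our proof uses none of these results, and gives a stronger statement.

\begin{theoremx}[see Theorem~\ref{thm main}]\label{thm A}
For an excellent normal local domain $R$ of characteristic $p>0$, the following are equivalent:
\begin{enumerate}
\item $R$ is F-rational;
\item $(\q_1\q_2)^*=\q_1^*\q_2^*$ for all parameter ideals $\q_1\subseteq\q_2$;
\item $(\q\q^{[p]})^*=\q^*(\q^{[p]})^*$ for all parameter ideals $\q$.
\end{enumerate}
\end{theoremx}

Theorem~\ref{thm DS} is an immediate consequence (Corollary~\ref{cor DS}). As in \cite{DS}, parameter ideals may have any height, but Proposition~\ref{prop primary} shows that it is enough to test those generated by full systems of parameters.

The idea is as follows. Normality allows us to start a system of parameters with two test elements. If $\q$ is generated by a regular sequence that starts in this way, and $J=\q^{[p]}$, then a direct computation gives
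\begin{equation}\label{eq intro}
J^*=J+(\q J)^*.
\end{equation}
Condition (3) turns this into $J^*=J+\q^*J^*$, so $J^*=J$ by Nakayama's lemma. Colon capturing then shows that the next parameter extends the regular sequence, and we repeat. Apart from colon capturing, we quote from tight closure theory only the existence of test elements and the fact that F-rationality can be checked on one full system of parameters.

The choice of the pair $\q,\q^{[p]}$ and the proof of (1) $\Rightarrow$ (2) come from \cite{DS}. Equation~\eqref{eq intro} plays the role that the decomposition of \cite{HV,Eps} plays there. Computing tight closures from parameters that are test elements is a known technique. For example, it gives Aberbach's formula $(\q^{n+1})^*=\q^n\q^*$ \cite[Lemma~3.1]{Abe}, used to characterize F-rationality in \cite[Section~4]{DQV}. A containment of the same kind as \eqref{eq product} below appears in work of Vassilev and Vraciu \cite[(2.1)]{VV}.

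\section{Background}

In what follows $(R,\m)$ is a Noetherian local domain of dimension $d$ and characteristic $p>0$, and $q$ stands for a power of $p$. The ideal generated by the $q$-th powers of the elements of an ideal $I$ is written $I^{[q]}$.

\begin{definition}
The \emph{tight closure} $I^*$ consists of the $u\in R$ for which some $c\neq0$ satisfies $cu^q\in I^{[q]}$ for all $q\gg0$. Requiring $c=1$ defines the \emph{Frobenius closure} $I^F$. A \emph{test element} is an element $c\neq0$ such that $cu^q\in I^{[q]}$ for every ideal $I$, every $u\in I^*$ and every $q\geq1$. In particular, it satisfies $cI^*\subseteq I$.
\end{definition}

One has $I\subseteq I^F\subseteq I^*\subseteq\overline I$. Thus proper ideals have proper tight closure, and principal ideals of a normal domain are tightly closed.

\begin{definition}
A \emph{parameter ideal} is an ideal generated by part, possibly all, of a system of parameters. The ring $R$ is \emph{F-rational} if all its parameter ideals are tightly closed, and \emph{F-injective} if Frobenius acts injectively on each $\HH^i_\m(R)$.
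\end{definition}

We need three standard facts. The first two are stated in the references for equidimensional quotients of Cohen--Macaulay rings, a class that contains the excellent local domains \cite[Corollary~1.2]{Kaw}.

\begin{theorem}\label{thm facts}
Let $R$ be excellent, and let $x_1,\ldots,x_d$ be a system of parameters.
\begin{enumerate}[(a)]
\item (Colon capturing, \cite[Theorem~10.1.9]{BH}.) For $1\leq t\leq d$ one has
\[
(x_1,\ldots,x_{t-1}):x_t\subseteq(x_1,\ldots,x_{t-1})^*.
\]
In particular, if $R$ is F-rational, then it is Cohen--Macaulay.
\item (\cite[Theorem~4.2(d)]{HH}.) If $(x_1,\ldots,x_d)$ is tightly closed, then $R$ is F-rational.
\item (\cite[Theorem~6.1(a)]{HH}.) If $c\neq0$ and $R_c$ is regular, then some power of $c$ is a test element.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem two}
If $R$ is excellent and normal and $d\geq2$, then there is a system of parameters $x_1,\ldots,x_d$ in which $x_1$ and $x_2$ are test elements.
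\end{lemma}
\begin{proof}
The union of the singular locus with $\{\m\}$ is closed by excellence, say equal to $V(\a)$, and $\a$ has height at least two by normality. Choose $0\neq x_1\in\a$, and then $x_2\in\a$ outside the minimal primes of $(x_1)$. These two elements extend to a system of parameters. By Theorem~\ref{thm facts}(c), they become test elements when replaced by suitable powers.
\end{proof}

Finally, recall that in a local ring the property of being a regular sequence is unaffected by permuting the elements or changing their exponents. So if $x,y,z_1,\ldots,z_s$ is a regular sequence and $Z=(z_1,\ldots,z_s)$, then cancelling first $x^i$ and then $y^j$ gives
\begin{equation}\label{eq colon}
(x^a,y^b,Z):x^iy^j=(x^{a-i},y^{b-j},Z)\qquad\text{for }0\leq i<a,\ 0\leq j<b.
\end{equation}

\section{Products of parameter ideals and F-rationality}

We begin with the computation announced in \eqref{eq intro}.

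\begin{lemma}\label{lem key}
Let $\q\subseteq\m$ be generated by a regular sequence $x,y,z_1,\ldots,z_s$, where $s\geq0$ and $x,y$ are test elements. Then $J=\q^{[p]}$ satisfies $J^*=J+(\q J)^*$.
\end{lemma}
\begin{proof}
Put $Z=(z_1^p,\ldots,z_s^p)$ and $f=(xy)^{p-1}$, so that $J=(x^p,y^p,Z)$. Since $fx=y^{p-1}x^p$, $fy=x^{p-1}y^p$ and $f\in\q$, we have
\begin{equation}\label{eq product}
f\cdot(x,y,Z)\subseteq\q J.
\end{equation}

Let $u\in J^*$. As $xu\in J$, formula \eqref{eq colon} gives $u\equiv x^{p-1}v$ modulo $J$ for some $v\in R$. As $yu\in J$, it also gives $v\in J:x^{p-1}y=(x,y^{p-1},Z)$. Hence $u\equiv fw$ modulo $J$ for some $w\in R$.

Now $fw\in J^*$, so there is $c\neq0$ such that, for all $q\gg0$,
\[
cw^q\in J^{[q]}:f^q=(x,y,Z)^{[q]},
\]
where the equality is \eqref{eq colon} once more. Multiplying by $f^q$ and using \eqref{eq product}, we obtain $c(fw)^q\in(\q J)^{[q]}$. Thus $fw\in(\q J)^*$ and $u\in J+(\q J)^*$. The reverse containment holds because $\q J\subseteq J$.
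\end{proof}

\begin{proposition}\label{prop criterion}
Let $(R,\m)$ be an excellent normal domain. If $(\q\q^{[p]})^*\subseteq\m(\q^{[p]})^*$ for every parameter ideal $\q$, then $R$ is F-rational.
\end{proposition}
\begin{proof}
If $d\leq1$, then every ideal is principal and hence tightly closed. Otherwise take $x_1,\ldots,x_d$ as in Lemma~\ref{lem two}, and set $\q_t=(x_1,\ldots,x_t)$ and $J_t=\q_t^{[p]}$. We prove by induction on $t$ that $x_1,\ldots,x_t$ is a regular sequence and $J_t^*=J_t$. For $t=1$ this holds because $R$ is a normal domain.

Let $t\geq2$. Colon capturing and the induction hypothesis give $J_{t-1}:x_t^p\subseteq J_{t-1}^*=J_{t-1}$. Therefore $x_1^p,\ldots,x_t^p$ is a regular sequence, and so is $x_1,\ldots,x_t$. By Lemma~\ref{lem key} and the assumption,
\[
J_t^*=J_t+(\q_tJ_t)^*\subseteq J_t+\m J_t^*.
\]
Nakayama's lemma yields $J_t^*=J_t$, which completes the induction. Since $J_d$ is tightly closed, $R$ is F-rational by Theorem~\ref{thm facts}(b).
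\end{proof}

\begin{theorem}\label{thm main}
For an excellent normal domain $(R,\m)$, the following are equivalent:
\begin{enumerate}
\item $R$ is F-rational;
\item $(\q_1\q_2)^*=\q_1^*\q_2^*$ for all parameter ideals $\q_1\subseteq\q_2$;
\item $(\q\q^{[p]})^*=\q^*(\q^{[p]})^*$ for all parameter ideals $\q$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (3) is a special case of (2), and it implies (1) by Proposition~\ref{prop criterion}, because $\q^*\subseteq\m$.

For (1) $\Rightarrow$ (2) we follow \cite{DS}. We must show that $\q_1\q_2$ is tightly closed. As $R$ is Cohen--Macaulay, $\q_1$ is generated by a regular sequence $x_1,\ldots,x_t$. An element $u\in(\q_1\q_2)^*$ lies in $\q_1^*=\q_1$, say $u=\sum a_ix_i$. For some $c\neq0$ and each $q\gg0$ we can write
\[
\sum ca_i^qx_i^q=cu^q=\sum b_ix_i^q\qquad\text{with }b_i\in\q_2^{[q]}.
\]
The coefficients of a relation on a regular sequence lie in the ideal that the sequence generates, so $ca_i^q-b_i\in\q_1^{[q]}\subseteq\q_2^{[q]}$. Hence $a_i\in\q_2^*=\q_2$ for all $i$, and $u\in\q_1\q_2$.
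\end{proof}

\begin{corollary}\label{cor DS}
Each of the conditions (i), (ii), (iii) of Theorem~\ref{thm DS} is equivalent to F-rationality.
\end{corollary}
\begin{proof}
Each of them includes condition (3) of Theorem~\ref{thm main}, and so implies that $R$ is F-rational.

Conversely, let $R$ be F-rational. The product formulas hold by Theorem~\ref{thm main}. Parameter ideals are Frobenius closed, so $(\q^{[p]})^F=\q^{[p]}=(\q^F)^{[p]}$. It remains to recall why $R$ is F-injective. Since $R$ is Cohen--Macaulay, its only nonzero local cohomology module is $\HH^d_\m(R)$. Every class in this module has the form $[u/x_1\cdots x_d]$ for some system of parameters, and it vanishes exactly when $u\in\q=(x_1,\ldots,x_d)$. If its Frobenius image $[u^p/x_1^p\cdots x_d^p]$ vanishes, then $u^p\in\q^{[p]}$, so $u\in\q^F=\q$.
\end{proof}

\section{Closing remarks and a question}

The proof of Theorem~\ref{thm DS} is now complete. Like the original proof, it applies the hypothesis to parameter ideals of height less than $d$. A limit argument shows that this can be avoided, so Theorems~\ref{thm DS} and~\ref{thm A} remain true if only full systems of parameters are allowed.

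\begin{proposition}\label{prop primary}
Let $(R,\m)$ be an excellent normal domain. If $(\q\q^{[p]})^*\subseteq\m(\q^{[p]})^*$ for every $\m$-primary parameter ideal $\q$, then $R$ is F-rational.
\end{proposition}
\begin{proof}
The completion $\widehat R$ is again an excellent normal domain. Each ideal generated by a full system of parameters of $\widehat R$ is extended from a parameter ideal of $R$, and $(I\widehat R)^*=I^*\widehat R$ for $\m$-primary ideals $I$ \cite[Proposition~10.3.18]{BH}. So the hypothesis passes to $\widehat R$. F-rationality descends from $\widehat R$, since $\q^*\subseteq(\q\widehat R)^*\cap R$ and $\q\widehat R\cap R=\q$. We may therefore assume that $R$ is complete.

Let $x_1,\ldots,x_d$ be a system of parameters and $\q=(x_1,\ldots,x_t)$. Put
\[
\q_n=\q+(x_{t+1}^n,\ldots,x_d^n),\qquad J=\q^{[p]},\qquad J_n=\q_n^{[p]}.
\]
The ideals $J_n^*$ form a descending chain with intersection $J^*$. Indeed, if $u$ lies in all of them and $c$ is a test element, then $cu^q\in\bigcap_n(J^{[q]}+\m^n)=J^{[q]}$ for every $q$. Chevalley's lemma \cite[Lemma~7]{Che} says that, in a complete local ring, a descending chain of ideals with zero intersection eventually lies in any given power of the maximal ideal. Applied to $R/J^*$, it provides for each $k$ an $n$ with $J_n^*\subseteq J^*+\m^k$. Then
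\[
(\q J)^*\subseteq(\q_nJ_n)^*\subseteq\m J_n^*\subseteq\m J^*+\m^k.
\]
As $k$ is arbitrary, $(\q J)^*\subseteq\m J^*$, and Proposition~\ref{prop criterion} applies.
\end{proof}

Normality was used twice: to find two test elements, and to start the induction. The first use needs only regularity in codimension one, but that condition alone does not suffice for the theorem.

\begin{example}
Let $k$ be a field of characteristic $p$, let $S=k[[s,t]]$ have maximal ideal $\n$, and let $R=k+\n^2$. This is a complete local domain that is regular on the punctured spectrum. Every proper ideal $I$ of $R$ has $I^*=IS$. Indeed, ideals of the regular ring $S$ are tightly closed, which gives $I^*\subseteq IS$. For the other containment, note that $IS\subseteq\n^2\subseteq R$ and $s^2I^{[q]}S\subseteq I^{[q]}$. It follows that $(IJ)^*=I^*J^*$ for all proper ideals $I,J$. However, $R$ is not F-rational, since $s^3\in(s^2R)^*\smallsetminus s^2R$.
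\end{example}

If $R$ is already known to be Cohen--Macaulay, then Lemma~\ref{lem key} applies at once to the full system of parameters of Lemma~\ref{lem two}, and a single ideal detects F-rationality. We do not know whether this is so in general.

\begin{question}
Let $R$ be an excellent normal local domain of dimension at least two, and let $\q$ be generated by a full system of parameters that includes two test elements. Does the single equality $(\q\q^{[p]})^*=\q^*(\q^{[p]})^*$ imply that $R$ is F-rational?
\end{question}

\end{document}
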